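\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\rule{3mm}{3mm}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wx}{\widetilde{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\large\bf Quantum integrability of V.\,Adler's discretization of the Neumann
system and of its matrix generalization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend V. Adler's discretization of the Neumann system to all Stiefel
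manifolds, quantize it by an explicit unitary operator, and prove that this
operator has a complete set of commuting integrals. On the sphere, we express
its eigenvalues through connection coefficients of a Fuchsian equation.
\end{abstract}

\section{Introduction}

In the Neumann problem, a point moves on the unit sphere of $\mathbb R^N$ in
the potential $\frac12\langle\Omega x,x\rangle$, where
$\Omega=\diag(\omega_1,\ldots,\omega_N)$. Let $h$ be a time step, and put
$\e=h/2$ and $A=I-\e^2\Omega=\diag(\alpha_1,\ldots,\alpha_N)$. V. Adler
\cite{A} proposed the discretization
\begin{equation}\label{adler}
\frac{x_{m+1}+x_m}{1+\langle x_{m+1},x_m\rangle}+
\frac{x_m+x_{m-1}}{1+\langle x_m,x_{m-1}\rangle}=
\frac{2Ax_m}{\langle Ax_m,x_m\rangle}\;.
\end{equation}
Suris \cite{S1} wrote it as a symplectic map $(x,p)\mapsto(\wx,\widetilde p)$
and found a full set of integrals. Using $\langle x,x\rangle=1$ and
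$\langle x,p\rangle=0$, they can be written as
\begin{equation}\label{suris}
{\cal F}_k=(x_k-\e p_k)^2+\e^2\alpha_k\sum_{j\neq k}
\frac{(x_kp_j-x_jp_k)^2}{\alpha_j-\alpha_k}\;.
\end{equation}

We show that this result is the classical limit of an exact operator identity.
Put $\rho=(N-1)/2$ and $\kappa=i/(\e\hbar)$. For every real $\hbar\neq0$, the
operator
\begin{equation}\label{Usphere}
(\cU f)(\wx)={\rm const}\int\frac{\langle Ax,x\rangle^{\kappa}}
{(1+\langle\wx,x\rangle)^{\rho+\kappa}}\,f(x)\,dx\;,
\end{equation}
defined by analytic continuation in $\kappa$, is unitary, and its Heisenberg
equations are those of Adler's map. It commutes with the operators obtained
from (\ref{suris}) by the substitution $p_k\to-i\hbar(\nabla_k-\rho x_k)$,
where $\nabla$ is the gradient on the sphere.

Our main result, Theorem \ref{quantum}, proves this with the sphere replaced by
the Stiefel manifold of orthonormal $r$--frames, for every $1\le r\le N$. There
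the integrals are differential operators of orders up to $2r$. The theorem of
\cite{S1} is the case $r=1$, $\hbar\to0$. For $r=1$ we also diagonalize $\cU$
(Theorem \ref{spectrum}).

Other discretizations on the sphere are due to Veselov \cite{V,MV} and Ragnisco
\cite{Rag}. The closest successor of \cite{S1} is \cite{S2}, where Adler's map
is embedded in a discrete Clebsch system and receives a Lax representation. Our
classical map is a matrix version of the map in \cite{S2}. Neumann systems on
Stiefel manifolds go back to Reyman and Semenov-Tian-Shansky \cite{RS}. Fedorov
and Jovanovi\'c \cite{FJ1,FJ2} proved their integrability and constructed
multi-valued discretizations. All these results are classical. The Neumann
system has been quantized in continuous time (see \cite{G,DV}), but we know of
no quantization of (\ref{adler}).

Several known ideas enter the proof. Quantizing a B\"acklund transformation by
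an integral operator is the method of \cite{PG,KSk}. The kinetic factor of $\cU$
is a Knapp--Stein intertwining operator \cite{KS}. Our integrals are quantum
Manakov integrals \cite{M}, which belong to the theory of Bethe subalgebras in
twisted Yangians \cite{NO}; for the Pfaffians used below, see \cite{IU}. The
idea of controlling a commutative family by one quadratic element occurs in
\cite{Ry}. The new ingredient is the identity (\ref{key}): multiplication by a
complex power of a determinant intertwines the Manakov integrals in two dual
representations.

\section{Neumann system on Stiefel manifolds}

Let $N\ge2$ and $1\le r\le N$, and let
$V=\{X\in\mathbb R^{N\times r}:X^TX=I\}$. For $r=N$ we keep only the component
$SO(N)$. Then $V$ is connected, of dimension
\[
d=Nr-r(r+1)/2\;.
\]
Points of $T^*V$ are pairs $(X,P)$ with $X^TP+P^TX=0$, the pairing being
$\tr(P^T\delta X)$. We often replace $P$ by the angular momentum
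\[
M=PX^T-XP^T\;,\qquad P=(I-\tfrac12XX^T)MX\;.
\]
For a given $X$, the matrices $M$ are the skew matrices whose bilinear form
vanishes on $X^\perp\times X^\perp$. Here $X^\perp$ is the orthogonal complement
of the columns of $X$.

Let $C$ be an invertible diagonal $r\times r$ matrix. The Hamilton function
$-\frac14\tr M^2+\frac12\tr(CX^T\Omega X)$ generates the equations
\begin{equation}\label{cont}
\dot M=-[\Omega,XCX^T]\;,\qquad \dot X=MX\;.
\end{equation}
For $r=1$, $C=1$ this is the Neumann system. For $r=N$ it is a spherical top in
a quadratic potential.

\section{Matrix version of Adler's discretization}

Put
\[
\Delta(X)=\det(I-\e^2CX^T\Omega X)\;,\qquad K=(C^{-1}-\e^2X^T\Omega X)^{-1}\;.
\]
We assume throughout that $\Delta>0$ on $V$, as is the case for small $h$.
Denoting the time shift by a tilde, we discretize (\ref{cont}) by
\begin{equation}\label{map}
\wM=M-2\e[\Omega,XKX^T]\;,\qquad \wX=(I+\e\wM)(I-\e\wM)^{-1}X\;.
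\end{equation}
The first step adds $\e^{-1}d\log\Delta$ to $P$, since the Euclidean gradient of
$\log\Delta$ is $-2\e^2\Omega XK$. The second step rotates the frame by a matrix
commuting with $\wM$. Both steps are rationally invertible, so (\ref{map}) is a
birational diffeomorphism of $T^*V$.

\section{Lagrangian formulation}

Consider the discrete Lagrange function
\begin{equation}\label{lagr}
\e\,\mathbb L(\wX,X)=-\log\det(I+X^T\wX)+\log\Delta(X)\;.
\end{equation}
For $r=1$, $C=1$ it is the Lagrange function of (\ref{adler}) found in
\cite{S1}. Put $R=(I+X^T\wX)^{-1}$. The equations $P=-\nabla_X\mathbb L$,
$\widetilde P=\nabla_{\wX}\mathbb L$ are equivalent to
\begin{equation}\label{leg}
\e\wM=\wX RX^T-XR^T\wX^T\;,\qquad M=\wM+2\e[\Omega,XKX^T]\;.
\end{equation}
The first of them gives $\e\wM(X+\wX)=\wX-X$. Hence (\ref{leg}) implies
(\ref{map}).

Conversely, assume (\ref{map}). The matrix $I+X^T\wX=2X^T(I-\e\wM)^{-1}X$ has a
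positive definite symmetric part, so $R$ exists. The two sides of the first
equation (\ref{leg}) are skew, vanish on $X^\perp\times X^\perp$, and agree on
the columns of $X+\wX$. These columns are complementary to $X^\perp$, so the two
sides coincide. Thus (\ref{map}) is the symplectic map generated by
(\ref{lagr}), and it is Adler's map for $r=1$, $C=1$.

\section{Classical integrability}

Put $n=N+r$ and
\[
\cA=\begin{pmatrix}\e^2\Omega&0\\0&C^{-1}\end{pmatrix},\qquad
J=\begin{pmatrix}-I_N&0\\0&I_r\end{pmatrix},\qquad
Z=\begin{pmatrix}X\\I_r\end{pmatrix}.
\]
We write $\cA=\diag(c_1,\ldots,c_n)=\diag(a_1,\ldots,a_N,b_1,\ldots,b_r)$. Then
$Z^TJZ=0$ and $Z^TJ\cA Z=K^{-1}$. Let
$\g=so(N,r)=\{\xi:\xi^TJ+J\xi=0\}$. An element of $\g$ is determined by its
upper left block together with its action on $Z$. Define
\[
\mu=\begin{pmatrix}\e M&(I-\e M)X\\X^T(I+\e M)&-\e X^TMX\end{pmatrix},\qquad
\Pi=ZKZ^TJ\;,\qquad \mu'=\mu+2[\cA,\Pi]\;.
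\]
Then $\mu,\mu'\in\g$, $\mu Z=Z$, $\Pi Z=0$ and $\Pi\cA Z=Z$. Consequently
$\mu'Z=-Z$. The upper left block of $\mu'$ is $\e\wM$, so its other blocks are
determined:
\begin{equation}\label{muprime}
\mu'=\begin{pmatrix}\e\wM&-(I+\e\wM)X\\-X^T(I-\e\wM)&-\e X^T\wM X\end{pmatrix}.
\end{equation}
Since $(I+\e\wM)X=(I-\e\wM)\wX$ and $X^T\wM X=\wX^T\wM\wX$, the map takes the
form
\begin{equation}\label{mumap}
\widetilde\mu=J\mu'J=J(\mu+2[\cA,\Pi])J\;.
\end{equation}
From $\mu'\Pi=\Pi\mu=-\Pi$ we obtain the Lax representation
\begin{equation}\label{lax}
(\cA+z\mu')(I-2z\Pi)=(I-2z\Pi)(\cA+z\mu)\;,
\end{equation}
in which $I-2z\Pi$ is invertible because $\Pi^2=0$.

Let $J^{1/2}=\diag(iI_N,I_r)$. The matrix $F=J^{1/2}\mu J^{-1/2}$ is skew, and
we shall see that its rank is $2r$. Therefore
\begin{gather}
\Phi(\lambda,z)=\det(\cA-\lambda I+z\mu)=\sum_{m=0}^rz^{2m}\Phi_m(\lambda)\;,
\nonumber\\
\Phi_m(\lambda)=\sum_{|\cI|=2m}(\Pf F_\cI)^2\prod_{k\notin\cI}(c_k-\lambda)\;,
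\label{Phi}
\end{gather}
where $F_\cI$ is the principal submatrix with indices in $\cI$. For $r=1$,
$C=1$, the residue of $\Phi_1/\Phi_0$ at $\lambda=c_k$, $k\le N$, equals
${\cal F}_k/\alpha_k$.

We need two properties of $\Phi$. The first is a symmetry. Introduce the shifted
momentum
\[
P^\circ=P+(2\e)^{-1}d\log\Delta\;.
\]
Reversing $P^\circ$ at fixed $X$ sends $M$ to $-\wM$, and hence $\mu$ to
$-\mu'$. By (\ref{lax}) and the evenness of $\Phi$ in $z$,
\begin{equation}\label{even}
\Phi\ \mbox{ is an even function of }\ P^\circ.
\end{equation}

The second is an expansion at the point $X=X_0=\binom{I_r}{0}$, $P=0$. Call a
pair $(j,k)$ {\it admissible} if $j\le r$ and $j<k\le N$; there are $d$ such
pairs. We use the coordinates $q_{jk}$ defined by
$X=\exp\bigl(\sum q_{jk}(e_ke_j^T-e_je_k^T)\bigr)X_0$, and the conjugate momenta
$p_{jk}$. Put
\[
g_j=(a_j-\lambda)(b_j-\lambda)-z^2\quad(j\le r)\;,\qquad
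g_k=a_k-\lambda\quad(r<k\le N)\;.
\]

\begin{lemma}\label{expansion}
For any diagonal $\cA$, up to terms of third order in $(q,p)$,
\[
\Phi=\prod_{l=1}^Ng_l+z^2\sum_{(j,k)}E_{jk}\prod_{l\neq j,k}g_l\;,\qquad
E_{jk}=A_{jk}(q_{jk}-\e p_{jk})^2+B_{jk}\e^2p_{jk}^2\;,
\]
where the sum is over admissible pairs, and
\[
\begin{array}{lll}
A_{jk}=a_k-a_j\;,&B_{jk}=b_j-a_k&\mbox{if }k>r\;,\\[2pt]
A_{jk}=(a_k-a_j)(b_k-b_j)\;,&B_{jk}=(b_j-a_k)(b_k-a_j)&\mbox{if }k\le r\;.
\end{array}
\]
\end{lemma}
{\bf Proof.} Let $\Theta=\diag(\theta_1,\ldots,\theta_N)$ with $\theta_k=\pm1$,
and let $\Theta_r$ be its leading $r\times r$ block. The sign change
$(X,P)\mapsto(\Theta X\Theta_r,\Theta P\Theta_r)$ preserves $\Phi$ and multiplies
$q_{jk}$, $p_{jk}$ by $\theta_j\theta_k$. So there are no linear terms, and no
quadratic terms mixing different pairs. It suffices to compute $\Phi$ on the
plane of one pair $(q,p)=(q_{jk},p_{jk})$, where $M=p(e_ke_j^T-e_je_k^T)$.

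Put $\eta=\e p$, $u=\sin q-\eta\cos q$ and $w=\cos q+\eta\sin q$. On this plane
$\mu$ is block diagonal, and the only block depending on $(q,p)$ is
\[
\begin{pmatrix}0&-\eta&w\\ \eta&0&u\\ w&u&0\end{pmatrix}\ \ (k>r)\;,\qquad
\begin{pmatrix}0&-\eta&w&-u\\ \eta&0&u&w\\ w&u&0&\eta\\ -u&w&-\eta&0
\end{pmatrix}\ \ (k\le r)\;.
\]
Its indices are $j,k,N+j$ in the first case and $j,k,N+j,N+k$ in the second.
Expand in principal minors and use $w^2=1+\eta^2-u^2$. In both cases this block
contributes the factor $g_jg_k+z^2(A_{jk}u^2+B_{jk}\eta^2)$. The other blocks
contribute the remaining $g_l$. \qed

\begin{theorem}\label{classical}
The coefficients of $\Phi$ are integrals of the map (\ref{map}), and they are in
involution. If $c_1,\ldots,c_n$ are distinct, then $d$ of them are functionally
independent.
\end{theorem}
{\bf Proof.} Conservation follows from (\ref{mumap}) and (\ref{lax}).
Involutivity is the classical limit of Theorem \ref{quantum}(a) below, whose
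proof does not use it. We prove independence.

Let $\cal Z$ be the span of the columns of $Z$, and ${\cal Z}^\perp$ its
$J$--orthogonal complement. The matrix $\mu$ acts as $1$ on $\cal Z$, and hence
as $-1$ on $\mathbb R^n/{\cal Z}^\perp$. It acts as $0$ on
${\cal Z}^\perp/{\cal Z}$, because $M$ sends $X^\perp$ into the span of $X$. So
$F$ is diagonalizable, with eigenvalues $1,0,-1$ of multiplicities $r,N-r,r$.

The complex skew matrices with this property form one $O(n,\mathbb C)$--orbit,
of dimension $\dim so(n)-r^2-\dim so(N-r)=2d$. The map $F$ embeds $T^*V$ in this
orbit as a totally real submanifold of real dimension $2d$. The components of
the orbit are permuted by diagonal sign matrices, which preserve $\Phi$. Hence
the generic rank of the coefficients of $\Phi$ on $T^*V$ equals their generic
rank on the orbit. The latter does not change when the $c_k$ are permuted. So we
may assume
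\[
a_1<b_1<a_2<b_2<\cdots<a_r<b_r<a_{r+1}<\cdots<a_N\;.
\]

For each admissible pair, the equations $g_j=g_k=0$ have exactly one solution
$(\lambda,z^2)$, and $z^2>0$ there. One has $\lambda\in(b_j,a_k)$ if $k\le r$,
and $\lambda=a_k$ if $k>r$. These inequalities show that no third $g_l$ vanishes
at this point. By Lemma \ref{expansion}, the value of $\Phi$ at this point is a
nonzero multiple of $E_{jk}$, plus terms of third order. The $d$ forms $E_{jk}$
are nonzero and depend on disjoint sets of variables. Hence these $d$ values of
$\Phi$ are functionally independent. \qed

\section{Quantization}

Write $\xi\in\g$ as
$\xi=\bigl(\begin{smallmatrix}\xi_1&\beta\\ \beta^T&\xi_2\end{smallmatrix}\bigr)$
with $\xi_1,\xi_2$ skew. Define a vector field and a function on $V$ by
\[
v_\xi=\xi_1X+\beta-X(\beta^TX+\xi_2)\;,\qquad \chi_\xi=\tr(\beta^TX)\;.
\]
Substituting $M=PX^T-XP^T$ into $\mu$, we find
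\begin{equation}\label{moment}
\tfrac12\tr(\xi\mu)=\chi_\xi-\e\tr(P^Tv_\xi)\;.
\end{equation}
Extend a function $f$ on $V$ to isotropic frames by the rule
$f(ZG)=(\det G)^{-\rho-\kappa}f(X)$, for $r\times r$ matrices $G$ with
$\det G>0$. Differentiating $f(e^{-t\xi}Z)$ gives a representation of $\g$:
\[
\pi_\kappa(\xi)=-v_\xi+(\rho+\kappa)\chi_\xi\;,\qquad \rho=(N-1)/2\;.
\]

Let $dX$ be the invariant probability measure on $V$. Then
${\rm div}\,v_\xi=-2\rho\chi_\xi$. To see this, note that only $\beta$
contributes. Write a tangent vector as $XS+X_\perp B$, with $S$ skew and
$X_\perp$ an orthonormal basis of $X^\perp$. The diagonal blocks of the
linearization of $\beta-X\beta^TX$ are $B\mapsto-B\beta^TX$ and
$S\mapsto-Ss-sS$, where $s$ is the symmetric part of $\beta^TX$. Their traces
are $-(N-r)\chi_\xi$ and $-(r-1)\chi_\xi$. Consequently, the formal transpose
with respect to $dX$ (without complex conjugation) is
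\begin{equation}\label{transpose}
\pi_\kappa(\xi)^t=-\pi_{-\kappa}(\xi)\;.
\end{equation}

For $\kappa=i/(\e\hbar)$, define the operator matrix $\widehat\mu$ by
\[
\tfrac12\tr(\xi\widehat\mu)=\kappa^{-1}\pi_\kappa(\xi)=
\chi_\xi-\e(-i\hbar)\bigl(v_\xi+\tfrac12{\rm div}\,v_\xi\bigr)\;.
\]
This is the usual symmetric quantization of (\ref{moment}).

We now construct the evolution operator. For ${\rm Re}\,\kappa<-\rho$ put
\[
(\cK_\kappa f)(\wX)=\int_V\det(I+X^T\wX)^{-\rho-\kappa}f(X)\,dX\;.
\]
The determinant is nonnegative, since $\|X^T\wX\|\le1$. Complex powers of a
nonnegative real analytic function continue meromorphically as distributions
\cite{At}. The operator $\cK_\kappa$ commutes with $SO(N)$, so it preserves the
finite-dimensional isotypic components, whose sum is the space of polynomials on
$V$. On each of them it is meromorphic in $\kappa$. The function
$\gamma(\kappa)=\cK_\kappa1$ is constant on $V$, and $\gamma(-\rho)=1$. Define
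\begin{equation}\label{U}
\cN_\kappa=\gamma(\kappa)^{-1}\cK_\kappa\;,\qquad \cU=\cN_\kappa\,\Delta^\kappa\;.
\end{equation}
Up to normalization, the kernel of $\cU$ is
$\det(I+X^T\wX)^{-\rho}\exp(i\mathbb L/\hbar)$. For $r=1$, $C=1$ this is
(\ref{Usphere}).

\begin{proposition}
For every real $\hbar\neq0$ and $\kappa=i/(\e\hbar)$, the operators $\cN_\kappa$
and $\cU$ are unitary on $L^2(V)$ and preserve $C^\infty(V)$. On $C^\infty(V)$,
\begin{gather}
\cN_\kappa\,\pi_{-\kappa}(\xi)=\pi_\kappa(J\xi J)\,\cN_\kappa\;,\label{inter}\\
\cU^{-1}\widehat\mu\,\cU=J(\widehat\mu+2[\cA,\Pi])J\;.\label{heis}
\end{gather}
\end{proposition}
{\bf Proof.} We have $I+X^T\wX=Z^T\widetilde Z$ and $J\xi J=-\xi^T$. So the
kernel of $\cK_\kappa$ is annihilated by the sum of $\pi_\kappa(\xi)$, acting on
$X$, and $\pi_\kappa(J\xi J)$, acting on $\wX$. For ${\rm Re}\,\kappa<-\rho-1$
the kernel is $C^1$, and (\ref{transpose}) gives (\ref{inter}). On polynomials,
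(\ref{inter}) continues to a meromorphic identity in $\kappa$.

It follows that $\cN_{-\kappa}\cN_\kappa$ commutes with $\pi_{-\kappa}$ and
fixes $1$. Apply to $1$ all products of at most $l$ operators
$-\kappa^{-1}\pi_{-\kappa}(\xi)$. The results are polynomials of degree at most
$l$. As $\kappa\to\infty$ they tend to products of the functions $\chi_\xi$,
which span all such polynomials. So they span this space for large $|\kappa|$,
and $\cN_{-\kappa}\cN_\kappa=1$ on it. By continuation this holds identically in
$\kappa$.

The kernel is symmetric, so $\cN_\kappa^*=\cN_{\bar\kappa}$. Thus, on each
isotypic component, $\cN_\kappa$ is unitary at its regular imaginary points.
Being bounded there, it has no imaginary poles. Since $\cN_\kappa$ commutes with
the elliptic Casimir operator of $SO(N)$, it is continuous on $C^\infty(V)$, and
(\ref{inter}) extends to this space. The factor $\Delta^\kappa$ is smooth and
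has modulus one.

Finally, (\ref{inter}) gives
$\cU^{-1}\pi_\kappa(J\xi J)\,\cU=\Delta^{-\kappa}\pi_{-\kappa}(\xi)\Delta^\kappa$.
Passing from $\pi_\kappa$ to $\pi_{-\kappa}$ reverses the sign of $\chi_\xi$ in
(\ref{moment}). Conjugation by $\Delta^\kappa$ adds $\e^{-1}d\log\Delta$ to the
momentum. By (\ref{muprime}), these two operations turn $\mu$ into $\mu'$. This
proves (\ref{heis}). \qed

\medskip
Equation (\ref{heis}) is the classical equation of motion (\ref{mumap}), with no
corrections in $\hbar$.

\section{Quantum integrability}

Let $L_{ij}=J^{-1/2}(e_je_i^T-e_ie_j^T)J^{1/2}$. These are the standard
generators of $\g_{\mathbb C}\simeq so(n,\mathbb C)$, and
$\frac12\tr(L_{ij}\mu)=F_{ij}$. Let $\Pf_\cI$ be the Pfaffian of
$(L_{ij})_{i,j\in\cI}$ in the universal enveloping algebra. The factors in each
of its terms commute, so no ordering has to be chosen. Under the adjoint action,
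the $\Pf_\cI$ with $|\cI|=2m$ transform as the components of a skew tensor. For
$1\le m\le r$ put
\[
D_m(\lambda)=\sum_{|\cI|=2m}\Pf_\cI^2\prod_{k\notin\cI}(c_k-\lambda)\;,\qquad
\widehat\Phi_m(\lambda)=\kappa^{-2m}\pi_\kappa(D_m(\lambda))\;.
\]
Thus $\widehat\Phi_m$ is obtained from (\ref{Phi}) by substituting
$\widehat\mu$ for $\mu$. The following statement is our main result.

\begin{theorem}\label{quantum}
Let $1\le r\le N$, $\Delta>0$ on $V$, and $\kappa=i/(\e\hbar)$ with real
$\hbar\neq0$.
\begin{itemize}
\item[{\rm(a)}] The operators $\widehat\Phi_m(\lambda)$, for all $m$ and
$\lambda$, commute with one another and with $\cU$ on $C^\infty(V)$.
\item[{\rm(b)}] For real $\lambda$ they are formally self-adjoint. Their
semiclassical symbols are the $\Phi_m(\lambda)$. If the $c_k$ are distinct, then
$d=\dim V$ of their coefficients have functionally independent symbols.
\item[{\rm(c)}] If $\max a_k<\min b_j$, then $L^2(V)$ has an orthonormal basis
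of smooth joint eigenfunctions of $\cU$ and all $\widehat\Phi_m(\lambda)$.
\end{itemize}
\end{theorem}

The proof treats the second order integrals directly. A non-resonance argument
then handles all higher integrals at once.

\begin{lemma}\label{pf}
$[D_1(\nu),D_m(\lambda)]=0$ for all $\nu$, $\lambda$ and $m$.
\end{lemma}
{\bf Proof.} We may take $\nu\neq\lambda$, both different from all $c_k$. Put
$s_i=(c_i-\nu)^{-1}$, $t_i=(c_i-\lambda)^{-1}$ and $t_\cI=\prod_{i\in\cI}t_i$. Up
to scalar factors, the two elements are $H=\sum_{i<j}s_is_jL_{ij}^2$ and
$D=\sum t_\cI\Pf_\cI^2$.

The element $\Pf_\cI$ commutes with $L_{ij}$ unless exactly one of $i,j$ lies in
$\cI$. For $j\notin\cI$ it commutes with $\sum_{i\in\cI}L_{ij}^2$, since this sum
is invariant under $so(\cI)$. As $(\nu-\lambda)s_is_j+s_j=s_is_j/t_i$, we obtain
\[
(\nu-\lambda)[H,\Pf_\cI^2]=\sum_{i\in\cI,\,j\notin\cI}\frac{s_is_j}{t_i}\,
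[L_{ij}^2,\Pf_\cI^2]\;.
\]
Multiply by $t_\cI$, sum over $\cI$, and group the terms by
$\cI'=\cI\setminus\{i\}$:
\[
(\nu-\lambda)[H,D]=\sum_{|\cI'|=2m-1}t_{\cI'}
\sum_{\substack{i<j\\ i,j\notin\cI'}}s_is_j
\bigl[L_{ij}^2,\ \Pf_{\cI'\cup i}^2+\Pf_{\cI'\cup j}^2\bigr]\;.
\]
Each commutator vanishes, because ${\rm ad}\,L_{ij}$ acts on the pair
$(\Pf_{\cI'\cup i},\Pf_{\cI'\cup j})$ as an infinitesimal rotation. \qed

\medskip
Now regard $\kappa$ as an indeterminate. Let $\cal D$ be the algebra of
differential operators on $V$ whose coefficients are real analytic in $X$
(with complex values) and polynomial in $\kappa$. Filter it by assigning degree
one to $\kappa$ and to each derivative. The {\it symbol} of a nonzero operator is
its part of highest degree, with $\kappa$ replaced by $1$ and $\partial$ by $\e$
times the momentum. It is a nonzero analytic function on $T^*V$. Transposition
reverses the momentum in the symbol. Commuting operators have Poisson commuting
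symbols.

For $D$ in the enveloping algebra, put
\[
D^\circ=\Delta^{\kappa/2}\,\pi_\kappa(D)\,\Delta^{-\kappa/2}\in{\cal D}\;.
\]
The symbol of $D_m(\lambda)^\circ$ is $\Phi_m(\lambda)$, expressed through
$(X,P^\circ)$. Write $H=D_1(0)$.

\begin{lemma}\label{symm}
$(H^\circ)^t=H^\circ$.
\end{lemma}
{\bf Proof.} By (\ref{transpose}), $L_{ij}^\circ=T_{ij}+\kappa w_{ij}$. Here
$T_{ij}=\pi_0(L_{ij})$ is a first order operator with $T_{ij}^t=-T_{ij}$, and
$w_{ij}$ is a function. So $H^\circ=H_0+\kappa H_1+\kappa^2H_2$, where $H_0$ and
$H_2$ are symmetric, and $H_1$ is antisymmetric of order at most one. The first
order part of $H_1$ gives the part of $\Phi_1(0)$ that is odd in $P^\circ$. This
part vanishes by (\ref{even}). Thus $H_1$ is an antisymmetric multiplication
operator, and so $H_1=0$. \qed

\begin{lemma}\label{rigid}
Let $c_1,\ldots,c_n$ be algebraically independent over $\mathbb Q$. If
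$B\in{\cal D}$ satisfies $B^t=-B$ and $[H^\circ,B]=0$, then $B=0$.
\end{lemma}
{\bf Proof.} Suppose that $B\neq0$. Its symbol $\sigma$ is odd in $P^\circ$ and
Poisson commutes with $\Phi_1(0)$.

The change $(X,P)\mapsto(X,P^\circ)$ is canonical and commutes with the sign
changes in the proof of Lemma \ref{expansion}. It therefore fixes the point
$(X_0,0)$, and its linear part preserves each plane $(q_{jk},p_{jk})$. By Lemma
\ref{expansion}, this point is critical for $\Phi_1(0)$, with quadratic part
\[
Q=\sum_{(j,k)}\tau_{jk}E_{jk}\;,\qquad
\tau_{jk}=\prod_{l\neq j,k}g_l\Big|_{\lambda=z=0}\neq0\;.
\]
By (\ref{even}), each $E_{jk}$ is even in $P^\circ$.

The frequencies of the linear system with Hamiltonian $Q$ are
$2\e\tau_{jk}\sqrt{A_{jk}B_{jk}}$. The polynomials $A_{jk}B_{jk}$ are square-free
and pairwise non-proportional, since the factor $a_k-a_j$ occurs in only one of
them. They thus lie in different square classes of the field
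$\mathbb Q(c_1,\ldots,c_n)$, and their square roots are linearly independent over
this field. Hence the frequencies are linearly independent over $\mathbb Q$.

Since $\sigma$ is analytic and $T^*V$ is connected, its Taylor series at
$(X_0,0)$ has a lowest nonzero homogeneous term $\sigma_0$. This term is odd in
$P^\circ$, and $\{Q,\sigma_0\}=0$. Factor $E_{jk}=\zeta_{jk}^+\zeta_{jk}^-$ into
complex linear forms. Each monomial in the $\zeta_{jk}^\pm$ is an eigenvector of
$\{Q,\cdot\}$. By the independence of the frequencies, its eigenvalue is zero only
if it contains $\zeta_{jk}^+$ and $\zeta_{jk}^-$ to equal powers for all $(j,k)$.
So $\sigma_0$ is a polynomial in the $E_{jk}$, and is even in $P^\circ$. This is
a contradiction. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{quantum}.} (a) Assume first that the $c_k$ are
algebraically independent. Let $D=D_m(\lambda)$ and $D'=D_{m'}(\lambda')$. By
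Lemmas \ref{pf} and \ref{symm}, both $D^\circ$ and $(D^\circ)^t$ commute with
$H^\circ$. Lemma \ref{rigid}, applied to their difference, gives
$(D^\circ)^t=D^\circ$. The same holds for $D'$. Therefore $[D^\circ,D'^\circ]$ is
antisymmetric. It commutes with $H^\circ$, so it vanishes by Lemma \ref{rigid}.
Both identities depend continuously on the $c_k$, and algebraically independent
values are dense. Hence they hold whenever $\Delta>0$. This proves that the
$\widehat\Phi_m(\lambda)$ commute.

The anti-automorphism $\xi\mapsto-\xi$ multiplies $\Pf_\cI$ by $(-1)^m$, so it
fixes $D$. By (\ref{transpose}), $\pi_\kappa(D)^t=\pi_{-\kappa}(D)$. The equality
$(D^\circ)^t=D^\circ$ now becomes
\begin{equation}\label{key}
\Delta^\kappa\,\pi_\kappa(D_m(\lambda))=\pi_{-\kappa}(D_m(\lambda))\,\Delta^\kappa\;.
\end{equation}
The automorphism $\xi\mapsto J\xi J$ multiplies each $\Pf_\cI$ by a sign, so it
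also fixes $D$. From (\ref{inter}) and (\ref{key}) we get
\[
\pi_\kappa(D)\,\cN_\kappa\Delta^\kappa=\cN_\kappa\,\pi_{-\kappa}(D)\,\Delta^\kappa
=\cN_\kappa\Delta^\kappa\,\pi_\kappa(D)\;.
\]

(b) The entries of $\widehat\mu$ are formally self-adjoint. The operator
$\kappa^{-m}\pi_\kappa(\Pf_\cI)$ is a power of $i$ times a real combination of
products of commuting entries. Its square is therefore formally self-adjoint.
The symbols are given by (\ref{Phi}), and their independence was proved in
Theorem \ref{classical}.

(c) Choose $\nu$ with $\max a_k<\nu<\min b_j$. Then
\[
\frac{\Phi_1(\nu)}{\Phi_0(\nu)}=\sum_{i<j}\frac{\mu_{ij}^2}{|c_i-\nu|\,|c_j-\nu|}\;,
\]
and this sum contains all $M_{ij}^2$ with positive coefficients. So
$\widehat\Phi_1(\nu)$ is elliptic on the compact manifold $V$. Its eigenspaces
are finite-dimensional, consist of smooth functions, and span $L^2(V)$. On each
of them, $\cU$ and the $\widehat\Phi_m(\lambda)$ with real $\lambda$ are
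commuting normal operators. \qed

\section{Spectrum on the sphere}

Let $r=1$, $C=1$ and $c_1<\cdots<c_N<c_n=1$, so that
$\Delta=\langle Ax,x\rangle$. The reflections $x_k\mapsto-x_k$ commute with all
our operators. By Theorem \ref{quantum}(c), there is a basis of eigenfunctions
$f$ that have parities $(-1)^{\sigma_k}$ in $x_k$, $\sigma_k\in\{0,1\}$, and
satisfy
\[
\cU f=\Lambda f\;,\qquad \pi_\kappa(D_1(\lambda))f=e(\lambda)\Phi_0(\lambda)f\;.
\]
The rational function $e(\lambda)$ has at most simple poles, at the $c_k$.
Consider the generalized Lam\'e equation
\begin{equation}\label{lame}
4\psi''+2\sum_{k=1}^n\frac{1}{\lambda-c_k}\,\psi'+e(\lambda)\psi=0\;.
\end{equation}
Its exponents at each $c_k$ are $0$ and $1/2$. Let $\psi_0$ be the solution on
$(-\infty,c_1)$ with exponent $\sigma_1/2$ at $c_1$. For $1\le i<N$, let $\psi_i$
be the solution on $(c_i,c_{i+1})$ with exponent $\sigma_i/2$ at $c_i$. These
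solutions are unique up to factors. On the positive orthant of the sphere we use
the coordinates $\lambda_i\in(c_i,c_{i+1})$, $1\le i<N$, which are the roots of
$\sum_{k\le N}x_k^2/(\lambda-c_k)=1/(\lambda-1)$.

\begin{theorem}\label{spectrum}
Up to a constant factor,
$f=\Delta^{-(\rho+\kappa)/2}\prod_{i=1}^{N-1}\psi_i(\lambda_i)$. As
$\lambda\to-\infty$,
\[
\psi_0=A_+|\lambda|^{(-\rho+\kappa)/2}+A_-|\lambda|^{(-\rho-\kappa)/2}
+o(|\lambda|^{-\rho/2})
\]
with $A_\pm\neq0$, and
\begin{equation}\label{Lambda}
\Lambda=(-1)^{\sigma_1+\cdots+\sigma_N}\,4^\kappa\,
\frac{\Gamma(\kappa)\Gamma(\rho-\kappa)}{\Gamma(-\kappa)\Gamma(\rho+\kappa)}\,
\frac{A_-}{A_+}\;.
\end{equation}
\end{theorem}
{\bf Proof.} We combine the Poisson transform \cite{H} with the standard
separation of variables on the hyperboloid (see \cite{K}). By (\ref{key}),
$\varphi=\Delta^\kappa f$ is an eigenfunction of $\pi_{-\kappa}(D_1(\lambda))$
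with the same eigenvalue as $f$. For $W=(\wx\sinh t,\cosh t)$ on the hyperboloid
$W^TJW=1$, put
\[
\Psi(W)=\int(W^TZ)^{-\rho-\kappa}\varphi(x)\,dx\;.
\]
This function is real analytic and has the parities of $f$. The argument for
(\ref{inter}) shows that $D_1(\lambda)\Psi=e(\lambda)\Phi_0(\lambda)\Psi$, where
$\g$ now acts by vector fields on the hyperboloid.

Put $y=J^{1/2}W$. Let $\lambda_0<c_1<\lambda_1<\cdots<\lambda_{N-1}<c_N$ be the
roots of $\sum_{k\le n}y_k^2/(\lambda-c_k)=0$. Then
\[
y_k^2=\frac{\prod_i(c_k-\lambda_i)}{\prod_{j\neq k}(c_k-c_j)}\;,\qquad
\frac{\partial y_k}{\partial\lambda_i}=\frac{y_k}{2(\lambda_i-c_k)}\;.
\]
With $t_k=(\lambda-c_k)^{-1}$ and $\partial_k=\partial/\partial y_k$, the
operator $D_1/\Phi_0=\sum_{j<k}t_jt_k(y_j\partial_k-y_k\partial_j)^2$ equals
\[
\sum_jt_jy_j^2\sum_kt_k\partial_k^2-\sum_{j,k}t_jt_ky_jy_k\partial_j\partial_k
+\sum_kt_k^2y_k\partial_k-\sum_jt_j\sum_kt_ky_k\partial_k\;.
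\]
At $\lambda=\lambda_i$ the first term vanishes, and the others add up to
$-4\partial_{\lambda_i}^2-2\sum_kt_k\,\partial_{\lambda_i}$. So $\Psi$ satisfies
(\ref{lame}) in each $\lambda_i$. Its parities select the solutions $\psi_i$.
Hence $\Psi={\rm const}\prod_{i=0}^{N-1}\psi_i(\lambda_i)$.

Next we let $t\to\infty$. For $\varphi=1$, the integral $\Psi$ is the spherical
function
\[
{}_2F_1\Bigl(\tfrac{\rho+\kappa}2,\tfrac{\rho-\kappa}2;\tfrac N2;-\sinh^2t\Bigr)
=\sum_\pm\gamma(\pm\kappa)(\sinh t)^{-\rho\mp\kappa}+o(e^{-\rho t})\;,
\]
where the beta integral gives
\[
\gamma(\kappa)=\frac{2^{\rho-1-\kappa}\,\Gamma(N/2)\,\Gamma(-\kappa)}
{\sqrt\pi\,\Gamma(\rho-\kappa)}\;.
\]
For general $\varphi$, split off the constant $\varphi(-\wx)$. The remainder is
$O(|x+\wx|)$, and $|x+\wx|^{1-2\rho}$ is integrable on the sphere. Dominated
convergence gives, uniformly in $\wx$,
\[
\Psi=(\sinh t)^{-\rho-\kappa}(\cK_\kappa\varphi)(\wx)
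+\gamma(-\kappa)(\sinh t)^{-\rho+\kappa}\varphi(-\wx)+o(e^{-\rho t})\;.
\]
Here $\cK_\kappa\varphi=\gamma(\kappa)\Lambda f$, and
$\varphi(-x)=(-1)^{\sum\sigma_k}\Delta^\kappa f(x)$.

Let $\lambda_0\to-\infty$ with the other $\lambda_i$ fixed. Then $\wx$ tends to
the point $x$ of the sphere with coordinates $\lambda_1,\ldots,\lambda_{N-1}$.
The identity $\sum c_ky_k^2=\sum c_k-\sum\lambda_i$ gives
$|\lambda_0|\sim\Delta(x)\sinh^2t$. Therefore, up to $o(|\lambda_0|^{-\rho/2})$,
\[
\Psi=\Delta^{(\rho+\kappa)/2}f(x)\Bigl(\gamma(\kappa)\Lambda\,
|\lambda_0|^{(-\rho-\kappa)/2}+(-1)^{\sum\sigma_k}\gamma(-\kappa)\,
|\lambda_0|^{(-\rho+\kappa)/2}\Bigr)\;.
\]
Comparing this with the product formula for $\Psi$ proves all the assertions.
\qed

\section{Conclusions}

Adler's discretization remains integrable after exact quantization, on the
sphere and on every Stiefel manifold. On the sphere, its quasi-energies are, up
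to an explicit shift, the scattering phases of (\ref{lame}). Commutativity holds
for all parameters with $\Delta>0$. Completeness was proved for distinct $c_k$,
in the usual sense of independent semiclassical symbols. We have not treated
completeness for repeated $c_k$, nor the analog of (\ref{Lambda}) for $r>1$.

\end{document}
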